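\documentclass[a4paper,10pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Coexistence patterns under a conserved mean oscillation:\\
A cluster staircase and permanent chimeras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
During the photoelectrodissolution of n-type silicon, synchronized, clustered and desynchronized regions coexist while the spatial average oscillates periodically. The standard model is an ensemble of identical Stuart--Landau oscillators whose nonlinear global coupling conserves the mean oscillation. The evidence for its chimeras has so far been numerical. We prove that, at large shear, the model has permanent coexistence patterns in arbitrarily large finite ensembles. They are reached from arbitrarily close to the unstable uniform oscillation. Their type is set by the ratio $\mu$ of the mean frequency to the natural frequency. For $(n-1)/n<\mu<n/(n+1)$, $n\ge2$, a synchronized majority coexists with a stable $n$-phase cluster, and the minority almost never forms fewer clusters. These windows accumulate at $\mu=1$. For $\mu>1$ any prescribed number of order parameters of the minority is arbitrarily small in the infinite time average, so that the state is a chimera.
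\end{abstract}

\section{Introduction}

Identical oscillators under identical conditions need not behave alike. They may split into phase clusters \cite{Okuda}, or into a synchronized and a desynchronized part, which is called a chimera state \cite{KB,AS}. Whether such a pattern is permanent cannot be decided by observing it for a finite time. On finite rings of phase oscillators, for example, chimeras turned out to be very long transients \cite{WO}.

Our starting point is the work of Sch\"onleber, Zensen, Heinrich and Krischer \cite{Source}. On illuminated n-type silicon they observed synchronized regions, 2-phase clusters and desynchronized regions in every pairwise combination. The patterns formed spontaneously, mostly under a simple periodic spatial average. The authors suggested that this conserved oscillation promotes the coexistence, and left open which dynamical features are responsible.

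The corresponding model was introduced in \cite{Miethe}, and its version without diffusion was shown numerically to produce chimeras in \cite{Schmidt14}. The bifurcations of the uniform state into two-cluster states were analyzed in \cite{SK14}. Simulations then revealed two types of chimeras \cite{SK15}. Type I has an incoherent group of low amplitude. It was found to be unstable and to alternate with cluster states, one of which has one large and three small clusters. Type II did not break down within the simulated time. Numerical continuation and simulation later uncovered cascades of cluster splittings \cite{Haugland}. Recent experiments on partial incoherence have been reproduced numerically with heterogeneous oscillators at large shear \cite{Thome}.

Analytical results on persistent chimeras are available in other settings. They include weak chimeras in networks with a built-in group structure \cite{AB,BA}, infinite populations of coupled maps \cite{ST}, and frozen phase patterns \cite{ZA}. We know of no proof for a single, globally coupled, finite population of Stuart--Landau oscillators in which the incoherent group grows in proportion to the system size. We give such a proof here, together with explicit thresholds that decide which pattern forms.

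The qualitative mechanism is not new. The common field makes the individual oscillator bistable, and the coupling is attractive on one state and repulsive on the other \cite{YPR}; see also \cite{DN,SS}. The limit of large shear was used for two-cluster states in \cite{LOA}. We add the leading term of every harmonic of the effective interaction in closed form, an inequality that turns these harmonics into a bound over infinite time, and a connection to the uniform state.

Section \ref{sec:model} introduces the model. Section \ref{sec:overview} classifies the patterns, and sections \ref{sec:single}--\ref{sec:clusters} contain the proofs.

\section{Model and methods}\label{sec:model}

The ensemble of \cite{Schmidt14,SK15,Haugland} is
\begin{equation}\label{eq:model}
\frac{dW_k}{dt}=W_k-(1+ic)|W_k|^2W_k-(1+i\nu)\av{W}+(1+ic)\av{|W|^2W},\qquad k=1,\dots,N,
\end{equation}
where $\av{\cdot}$ is the ensemble average. The shear $c>0$ is also the frequency of an uncoupled oscillator. Averaging \eqref{eq:model} gives $\av{W}=\eta e^{-i\nu t}$, and we treat $\eta>0$ as a parameter. Put
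\[
\mu=\nu/c,\qquad \eps=1/c,\qquad \tau=ct,\qquad Z_k=W_ke^{i\nu t}.
\]
With a dot for $d/d\tau$, the model becomes
\begin{equation}\label{eq:rot}
\dot Z_k=f(Z_k)-\av{f(Z)},\qquad f(Z)=\big[\eps(1-|Z|^2)+i(\mu-|Z|^2)\big]Z .
\end{equation}
The phase space is $\{\av{Z}=\eta\}$. The words ``open'' and ``almost every'' refer to this space and its Lebesgue measure.

With $s=|Z|^2$, the Jacobian of $f$ is
\begin{equation}\label{eq:jac}
Df(Z)w=\big[\eps+i\mu-2(\eps+i)s\big]w-(\eps+i)Z^2\bar w .
\end{equation}
Its trace is $2\eps(1-2s)$ and its determinant is
\[
D(s)=\eps^2(1-s)(1-3s)+(\mu-s)(\mu-3s).
\]
Throughout, $\mu>1/2$, $\mu\ne1$, and $\eps$ is small. Then $D$ has a simple zero $s_*=\eta_*^2=\mu+O(\eps^2)$ with $D'(s_*)>0$. The matrix $L_*=Df(\eta_*)$ has eigenvalues $0$ and $-\sigma_*=2\eps(1-2s_*)<0$. Near $\eta_*$ the small eigenvalue of $Df(Z)$ is
\begin{equation}\label{eq:lambda}
\lambda(Z)=-\alpha(|Z|^2-s_*)+O(|Z-\eta_*|^2),\qquad \alpha=D'(s_*)/\sigma_*>0 .
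\end{equation}

All oscillators feel the same field, so the difference of any two obeys a homogeneous planar linear equation. We shall apply the following lemma to such equations.

\begin{lemma}\label{lem:lin}
Let $\dot x=E_{11}x+E_{12}y$ and $\dot y=-\sigma y+E_{21}x+E_{22}y$, where $|E_{ij}(\tau)|\le\delta$ and $\sqrt\delta+4\delta\le\sigma$.
\begin{itemize}
\item[(i)] The logarithmic derivative of $|x|+\sqrt\delta\,|y|$ is at most $E_{11}+\delta^{3/2}$.
\item[(ii)] We have $\frac{d}{d\tau}(|x|-|y|)\ge-2\delta(|x|-|y|)$, so the cone $|y|<|x|$ is forward invariant. Inside it, eventually $|y|\le(5\delta/\sigma)|x|$.
\item[(iii)] A solution that never enters the cone satisfies $|x|\le|y|\le|y(0)|e^{-\sigma\tau/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
At almost every time,
\[
\Big|\tfrac{d}{d\tau}|x|-E_{11}|x|\Big|\le\delta|y|,\qquad
\tfrac{d}{d\tau}|y|\le-(\sigma-\delta)|y|+\delta|x| .
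\]
Linear combinations give (i) and the differential inequality in (ii). In the cone, $q=|y|/|x|$ satisfies $\dot q\le-\sigma q+\delta(1+q)^2\le-\sigma q+4\delta$. Outside it, $\frac{d}{d\tau}|y|\le-(\sigma-2\delta)|y|$.
\end{proof}

\section{Results and Discussion}

\subsection{Overview}\label{sec:overview}

\subsubsection*{Parameter range:}

Let $d=s_*-\eta^2$. Perturbations of the uniform oscillation $Z_k\equiv\eta$ evolve with $Df(\eta)$. By \eqref{eq:lambda}, it is linearly unstable for small $d>0$.

Divide the ensemble in any way into a group $B$ of $M\ge2$ oscillators and a group $A$ containing the rest. Following \cite{Source}, we also call the groups regions. We work in the range
\begin{equation}\label{eq:range}
0<d/\mu\le p\le p_0,\qquad p=M/N .
\end{equation}
The bound $p_0$ will not depend on $N$. For fixed $d<\mu p_0$, the results therefore apply to all large $N$, with $M$ proportional to $N$.

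\subsubsection*{Pattern classification:}

We describe region $B$ by its order parameters and introduce a sequence of thresholds:
\[
R_n=\Big|\frac1M\sum_{k\in B}e^{in\arg W_k}\Big|,\qquad \mu_n=\frac{n}{n+1}.
\]

\begin{theorem}\label{thm:main}
Let $K\ge1$ be an integer and let $\mu>\mu_K$, $\mu\ne1$. There are $c_0,C_1>0$, and for every $c>c_0$ there are $p_0,C_2>0$, such that the following holds for all $N,M,\eta$ satisfying \eqref{eq:range}. The uniform oscillation is linearly unstable and lies in the closure of an open set $\Omega$ with these properties.
\begin{itemize}
\item[(a)] For every solution starting in $\Omega$, all differences within $A$ decay exponentially, and $A$ has mean frequency $\nu$. For $k\in B$ and all large $t$, both $|W_k|$ and $-\arg W_k(t)/(ct)$ differ from $1$ by at most $C_1/c+C_2p$. Here $\arg$ is the continuous argument.
\item[(b)] For almost every solution starting in $\Omega$,
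\begin{equation}\label{eq:main}
\limsup_{T\to\infty}\frac1T\int_0^T\sum_{n=1}^K R_n^2\,dt\;\le\;\frac{C_1}{c^2}+C_2\Big(p+\frac1M\Big).
\end{equation}
\end{itemize}
\end{theorem}

The right side of \eqref{eq:main} becomes arbitrarily small if one first takes $c$ large, and then $p$ small and $M$ large. For $\mu>1$ every $K$ is admissible. The phases in $B$ are then uniformly distributed to any prescribed accuracy, apart from an arbitrarily small fraction of the time, while $A$ synchronizes at a different frequency. This is the sense in which we use the word chimera.

\begin{theorem}\label{thm:clusters}
Let $n\ge2$ and $\mu>\mu_{\lfloor n/2\rfloor}$, $\mu\neq1$. For every sufficiently large $c$ there is $p_0>0$ such that the following holds whenever $M=nm$ with an integer $m$ and \eqref{eq:range} is satisfied. Equation \eqref{eq:rot} has a periodic orbit in $\Omega$ on which $A$ is synchronized and $B$ consists of $n$ clusters of size $m$, with phase lags $2\pi/n+O(1/c)+O(p)$. It is exponentially orbitally stable in the full phase space if $m=1$ or $\mu<\mu_n$. It is unstable if $m\ge2$ and $\mu>\mu_n$.
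\end{theorem}

For $m=1$ these orbits consist of one large cluster and otherwise only single oscillators, which is the definition of a chimera used in \cite{Haugland}. For $\mu>1$ the number of single oscillators is arbitrary.

We say that $B$ collapses into $q$ clusters if it can be partitioned into $q$ sets within which all differences tend to zero.

\begin{corollary}
Let $n\ge2$ and $\mu_{n-1}<\mu<\mu_n$. Take $c$ large, then $p_0$ small and $M$ a large multiple of $n$, and assume \eqref{eq:range}. Then $B$ collapses into $n$ clusters for a nonempty open subset of $\Omega$. It collapses into fewer than $n$ clusters only for a subset of measure zero.
\end{corollary}

The minimal number of clusters thus rises by one at each of the values $\mu=\frac23,\frac34,\frac45,\dots$

\subsection{One oscillator in a constant field}\label{sec:single}

For $p\to0$ an oscillator of $B$ obeys
\begin{equation}\label{eq:forced}
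\dot Z=f(Z)-F,\qquad F=f(\eta).
\end{equation}
We assume $0\le d\le\eps^2$ from now on, so that $F=\eps\sqrt\mu\,(1-\mu)+O(\eps^2)$. In this subsection all constants are independent of $\eps$.

We shall find a limit cycle $U(\theta)$ of \eqref{eq:forced}, parametrized by a $2\pi$-periodic phase with $\dot\theta=\omega$. Let $Q(\theta)$ be its phase response, that is, the periodic solution of the adjoint variational equation with $\Re(\bar QU')=1$. Define
\[
\mathcal N(Z)=f(Z)-f(\eta)-Df(\eta)(Z-\eta),\qquad g(\theta)=\mathcal N(U(\theta)),
\]
and the interaction function
\[
\Gamma(\psi)=-\frac1{2\pi}\int_0^{2\pi}\Re\big[\overline{Q(\theta+\psi)}\,g(\theta)\big]\,d\theta .
\]
Write the even part of $\Gamma'$ as $\sum_{n\ge1}\gamma_n\cos n\psi$. A positive $\gamma_n$ means that the $n$th harmonic is repulsive. With subscripts denoting the coefficients of $e^{in\theta}$,
\begin{equation}\label{eq:gammadef}
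\gamma_n=-n\Im\big(\overline{Q_n}\,g_n-\overline{Q_{-n}}\,g_{-n}\big).
\end{equation}

\begin{lemma}\label{lem:gamma}
For small $\eps>0$, equation \eqref{eq:forced} has a hyperbolic attracting cycle $U=e^{i\theta}+O(\eps)$ with $\omega=\mu-1+O(\eps)$. It attracts an annulus around $|Z|=1$ whose width is independent of $\eps$. For each fixed $n\ge1$,
\begin{equation}\label{eq:gamma}
\gamma_n=\frac{n^4}{\eps}\Big(\frac{\eps\sqrt\mu}{2|\mu-1|}\Big)^{2n-2}\big[(n+1)\mu-n+O(\eps)\big],
\qquad \sum_{l>n}|\gamma_l|=O(\eps^{2n-1}).
\end{equation}
\end{lemma}

\begin{proof}
At first we treat $\eps$ and $F$ as independent parameters near zero. Put $\omega_0=\mu-1\neq0$.

\emph{The cycle.} Near $s=1$ the return map to the positive real axis is real analytic in $(s,\eps,F)$. For $\eps=0$ the flow is $\dot Z=-i\nabla H$ with
\[
H=\tfrac14(s-\mu)^2-\Im(\bar FZ).
\]
Since $H$ is conserved and is monotone on the section, the return map is then the identity. In general it therefore has the form $s\mapsto s+\eps\Delta(s,\eps,F)$ with $\Delta$ analytic. For $F=0$ we have $\dot s=2\eps s(1-s)$ and angular velocity $\mu-s$. Hence $\Delta(s,0,0)=4\pi s(1-s)/|\mu-s|$, which has a simple zero with negative slope at $s=1$.

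The implicit function theorem gives the cycle, its local uniqueness and the attracted annulus. We fix the origin of $\theta$ by $U_1>0$. Then $U$ and $\omega$ are analytic in $(\eps,F)$, including at $\eps=0$.

\emph{The phase response.} The monodromy matrix $P$ at $U(\theta)$ is analytic. Its eigenvalues are $1$ and $\Lambda=1+\eps\,\partial_s\Delta$. The spectral projection for the eigenvalue $1$ is the map $w\mapsto U'\Re(\bar Qw)$, and it equals $(P-\Lambda)/(1-\Lambda)$. Hence $\eps Q$ is analytic at $\eps=0$.

At $\eps=0$ the function $\eps Q$ solves the adjoint equation and is orthogonal to $U'$. The same is true of $\nabla H=\omega\,iU'$. Thus
\begin{equation}\label{eq:Q0}
(\eps Q)|_{\eps=0}=\beta(F)\,iU'
\end{equation}
with a real $\beta$ that is independent of $\theta$. For $F=0$ the phase is $\arg Z-\eps^{-1}\ln|Z|$, so $\eps Q=(i\eps-1)e^{i\theta}$ and $\beta(0)=1$.

\emph{Orders of the harmonics.} Rotational symmetry gives $U(\theta;F)=e^{i\theta}U(0;Fe^{-i\theta})$, and likewise for $Q$. It also shows that $\omega$ depends on $F$ only through $|F|^2$. With $\zeta=\bar Fe^{i\theta}$ we obtain convergent series
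\begin{equation}\label{eq:series}
U=e^{i\theta}\sum_{j,l\ge0}a_{jl}(\eps)\zeta^j\bar\zeta^{\,l},\qquad
\eps Q=e^{i\theta}\sum_{j,l\ge0}b_{jl}(\eps)\zeta^j\bar\zeta^{\,l},
\end{equation}
where $|a_{jl}|,|b_{jl}|\le C^{j+l+1}$. The $n$th harmonic collects the terms with $j-l=n-1$. Therefore
\begin{equation}\label{eq:decay}
|U_n|+|\eps Q_n|\le C(C|F|)^{|n-1|}\qquad(n\in\mathbb Z).
\end{equation}
Moreover, \eqref{eq:Q0} gives $b_{n-1,0}(0)=-n\,a_{n-1,0}(0)$ for $n\ge1$.

\emph{Leading coefficients.} Insert \eqref{eq:series} at $\eps=0$ into $\omega U'=i(\mu-U\bar U)U-F$ and into its complex conjugate. This gives two identities between power series in $\zeta$ and $\bar\zeta$, in which we keep the terms free of $\bar\zeta$. Let $u(\zeta)$ and $v(\zeta)$ be the corresponding parts of $e^{-i\theta}U$ and $e^{i\theta}\bar U$. Then
\[
\omega_0\zeta u'=(1-uv)u,\qquad \omega_0\zeta v'=-(1-uv)v+i\zeta,\qquad u(0)=v(0)=1 .
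\]
For $y=uv-1$ we get $\omega_0y'=iu$ and $\omega_0\zeta u'=-yu$. These equations determine the Taylor coefficients recursively. Substitution shows that the solution is
\[
u=\frac1{(1+\kappa\zeta)^2},\qquad y=\frac{i\zeta}{\omega_0(1+\kappa\zeta)},\qquad \kappa=\frac{i}{2\omega_0^2}.
\]
Hence $a_{n-1,0}(0)=n(-\kappa)^{n-1}$.

Now set $F=f(\eta)$. For fixed $n\ge1$ we have shown that
\[
U_n=n(-\kappa\bar F)^{n-1}\big(1+O(\eps)\big),\qquad Q_n=-\frac n\eps\,U_n\big(1+O(\eps)\big).
\]
Also $g=\omega U'-Df(\eta)(U-\eta)$, and \eqref{eq:jac} gives $Df(\eta)w=-i\mu(w+\bar w)+O(\eps|w|)$. By \eqref{eq:decay},
\[
g_n=i\big[n\omega_0+\mu+O(\eps)\big]U_n,\qquad |g_{\pm l}|\le Cl(C\eps)^{l-1}\quad(l\ge1).
\]
The second term of \eqref{eq:gammadef} is $O(\eps^{2n-1})$. Thus $\gamma_n=\eps^{-1}n^2|U_n|^2[n\omega_0+\mu+O(\eps)]$, which is the first part of \eqref{eq:gamma}. The same bounds give $|\gamma_l|\le C\eps^{-1}l^2(C\eps)^{2l-2}$ for all $l$, and hence the second part.
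\end{proof}

The next lemma will connect the uniform state to the patterns.

\begin{lemma}\label{lem:sep}
For $d=0$ and small $\eps>0$, the point $\eta_*$ is a nondegenerate saddle-node of \eqref{eq:forced}. The unique orbit leaving it converges to the cycle $U$.
\end{lemma}

\begin{proof}
Let $e$ span $\ker L_*$. Rotational symmetry gives $L_*(i\eta_*)=iF\ne0$, so $\Re e\ne0$. The quadratic coefficient on the center manifold is half the derivative of $\lambda$ along $e$. By \eqref{eq:lambda} it equals $b=-\alpha\eta_*\Re e\neq0$.

Consider the annulus $\mathcal A=\{|s-\mu|\le2\varrho\}$, where $\varrho$ is small but independent of $\eps$. Since $\frac{d}{ds}|f|^2=D(s)$, the function $|f|$ attains its minimum on $\mathcal A$ only at $s=s_*$. Hence $\eta_*$ is the only equilibrium in $\mathcal A$.

Suppose that the orbit stays in $\mathcal A$. By the Poincar\'e--Bendixson theorem, $\mathcal A$ then contains a periodic orbit or a homoclinic loop. The enclosed domain is invariant, so the integral of $\operatorname{div}f=2\eps(1-2s)$ over it vanishes. If the domain lies in $\mathcal A$, this is impossible because $s>1/2$ there. Otherwise the domain contains the inner disc, and the integral is $2\eps[\pi\mu(1-\mu)+O(\varrho)]\ne0$. So the orbit leaves $\mathcal A$.

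On bounded sets with $|s-\mu|\ge\varrho$, direct differentiation gives
\[
I=s+\frac{2\Im(\bar FZ)}{\mu-s}=s+O(\eps),\qquad \dot I=2\eps s(1-s)+O(\eps^2).
\]
The orbit can therefore leave $\mathcal A$ only on the side facing $s=1$. After that, $I$ moves monotonically towards $1$ until the orbit enters the annulus attracted by $U$.
\end{proof}

\subsection{The synchronized region}\label{sec:sync}

We now fix $\eps$ small enough for the preceding lemmas and choose $p_0$ small in terms of it. From here on, the constants $C$ and $O(\cdot)$ may depend on $\mu$ and $\eps$. They do not depend on $N$, $M$, $d$, time or the solution.

Since $\av{Z-\eta}=0$, equation \eqref{eq:rot} can be written exactly as
\begin{equation}\label{eq:h}
\dot Z_k=f(Z_k)-F-h,\qquad h=p\av{\mathcal N(Z)}_B+(1-p)\av{\mathcal N(Z)}_A .
\end{equation}
The conservation law also fixes the center of $A$:
\begin{equation}\label{eq:Y}
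Y=\av{Z}_A=\eta+\frac{p}{1-p}\big(\eta-\av{Z}_B\big).
\end{equation}
For $i\in A$ put $\xi_i=Z_i-Y$.

For $B$ we use coordinates $Z=U(\theta)+rV(\theta)$ in a thin tube $|r|\le r_0$. Here $V$ is the periodic Floquet vector of the stable exponent $-\sigma<0$. Equation \eqref{eq:h} becomes
\[
(U'+rV')(\dot\theta-\omega)+V(\dot r+\sigma r)=O(r^2)-h .
\]
Since $\Re(\bar QV)=0$, solving for the derivatives gives
\begin{equation}\label{eq:tube}
\dot\theta=\omega-\Re\big(\overline{Q(\theta)}\,h\big)+r^2e_1+r\,e_2h,\qquad
\dot r=-\sigma r+r^2e_3+e_4h .
\end{equation}
The $e_j$ are smooth functions of $(\theta,r)$, and $e_2,e_4$ act real-linearly on $h$. The variables $(\theta_k,r_k)_{k\in B}$ and $(\xi_i)_{i\in A}$, with $\av{\xi}_A=0$, are coordinates on this part of phase space.

\begin{lemma}\label{lem:trap}
There is $C_0$ such that every solution starting in
\[
\Omega_0=\{|r_k|<C_0p\ \ (k\in B),\quad |\xi_i|<p^3\ \ (i\in A)\}
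\]
satisfies $|r_k|<C_0p$ and $|\xi_i|\le p^2e^{-\alpha\mu p\tau/4}$ for all $\tau\ge0$.
\end{lemma}

The initial phases $\theta_k$ are unrestricted.

\begin{proof}
As long as $|r_k|\le r_0$ and $|\xi_i|\le p^2$, equation \eqref{eq:Y} gives $|Z_i-\eta|\le Cp$ on $A$. Since $\mathcal N$ vanishes to second order at $\eta$, we have $\av{\mathcal N}_A=O(p^2)$ and $|h|\le Cp$. For small $r_0$ this yields
\begin{equation}\label{eq:r}
\tfrac{d}{d\tau}|r_k|\le-\tfrac12\sigma|r_k|+C'p .
\end{equation}
With $C_0=4C'/\sigma$, the bound $|r_k|<C_0p$ is preserved. Consequently $\dot\theta_k=\omega+O(p)$, and
\begin{equation}\label{eq:fields}
h=p\av{g(\theta)}_B+O(p^2),\qquad
|Y|^2-s_*=-d+2p\eta\big(\eta-\Re\av{U(\theta)}_B\big)+O(p^2).
\end{equation}

For a smooth function $\Phi$ on the 2-torus, let $\Phi^{\rm av}(\psi)=\frac1{2\pi}\int_0^{2\pi}\Phi(\theta+\psi,\theta)\,d\theta$. Fourier expansion shows that
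\[
\Phi(\theta,\theta')-\Phi^{\rm av}(\theta-\theta')=\omega(\partial_\theta+\partial_{\theta'})\Psi
\]
for a smooth $\Psi$. Along the solution the right side equals $d\Psi/d\tau+O(p)$. Over any time interval of length $T$ we therefore have
\begin{equation}\label{eq:avg}
\int\big[\Phi(\theta_k,\theta_j)-\Phi^{\rm av}(\theta_k-\theta_j)\big]\,d\tau=O(1+pT).
\end{equation}
We apply this to $\Re U$. As $\eps\to0$, $2\eta(\eta-\Re U_0)$ tends to $2\mu$, so we may assume that it exceeds $7\mu/4$. With $d\le\mu p$, equations \eqref{eq:lambda} and \eqref{eq:fields} give
\begin{equation}\label{eq:contr}
\int_0^T\lambda(Y)\,d\tau\le-\tfrac12\alpha\mu pT+Cp .
\end{equation}

A difference $w=Z_i-Z_j$ within $A$ obeys $\dot w=[Df(Y)+O(p^2)]w$. In the eigenbasis of $L_*$ this has the form of Lemma \ref{lem:lin}, with rate $\sigma_*$, $\delta=Cp$ and $E_{11}=\lambda(Y)+O(p^2)$. Part (i) and \eqref{eq:contr} give
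\begin{equation}\label{eq:Adecay}
|w(\tau)|\le Cp^{-1/2}|w(0)|\,e^{-\alpha\mu p\tau/4}.
\end{equation}
Hence $|\xi_i|\le Cp^{5/2}e^{-\alpha\mu p\tau/4}$. For small $p$ both bounds assumed at the start have been strictly improved, so they hold for all time.
\end{proof}

Equation \eqref{eq:fields} shows the role of the conserved oscillation. The oscillators of $B$ contribute almost nothing to the mean on average, so $A$ must raise its squared amplitude by about $2\mu p$. This carries $A$ back across the stability threshold.

\begin{proof}[Proof of Theorem \ref{thm:main}, except (b)]
Let $\Omega$ be the set of initial conditions whose solution enters $\Omega_0$. It is open. At late times $Z_i=\eta+O(p)$ on $A$, while $Z_k=U(\theta_k)+O(p)$ and $\dot\theta_k=\omega+O(p)$ on $B$. Part (a) now follows from Lemmas \ref{lem:gamma} and \ref{lem:trap} and from $W_k=Z_ke^{-i\mu\tau}$.

It remains to show that $\Omega$ accumulates on the uniform state. Consider the invariant plane on which $Z=\eta-pw$ throughout $A$ and $Z=\eta+(1-p)w$ throughout $B$. There
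\[
\dot w=f\big(\eta+(1-p)w\big)-f(\eta-pw).
\]
At $p=d=0$ this is the system of Lemma \ref{lem:sep}. The point $w=0$ is an equilibrium for all $p$ and $d$. On its parameter-dependent center manifold we thus have
\[
\dot x=x\big[\lambda(\eta)+(b+o(1))x\big]\qquad\text{as }(x,p,d)\to0,
\]
and $\lambda(\eta)>0$ for $d>0$. On the side $bx>0$, an orbit runs from $x=0$ to a small distance $|x|=x_1$ that is independent of $p$ and $d$.

As $(p,d)\to0$, its position at $|x|=x_1$ tends to a point on the orbit of Lemma \ref{lem:sep}. By continuous dependence over a fixed time, $B$ enters the tube $|r|<r_0$. By \eqref{eq:r} the solution then enters $\Omega_0$. This orbit lies in $\Omega$ and tends to the uniform state as $\tau\to-\infty$.
\end{proof}

\subsection{The desynchronized region}\label{sec:desync}

We first show that the oscillators of $B$ almost always settle into a fixed cyclic order. Call $j,k\in B$ \emph{separated} if $|r_j-r_k|$ is smaller than the distance between $\theta_j$ and $\theta_k$ on the circle.

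For any lift of the phases, $X=(\theta_j-\theta_k,\,r_j-r_k)$ obeys $\dot X=JX$. Here $J$ is the Jacobian of \eqref{eq:tube} at fixed $h$, averaged over the segment joining the two oscillators. Thus $J=\operatorname{diag}(0,-\sigma)+O(p)$. By Lemma \ref{lem:lin}(ii), separated pairs stay separated.

\begin{lemma}\label{lem:null}
For almost every initial condition in $\Omega_0$, all pairs in $B$ eventually become separated.
\end{lemma}

\begin{proof}
Fix a pair $j,k$. The initial conditions for which it never separates form a relatively closed set. By Fubini's theorem, it suffices to show that this set does not contain two points that differ only in $\theta_j$. Suppose that it does. By Lemma \ref{lem:lin}(iii), suitable lifts for the two solutions satisfy
\begin{equation}\label{eq:fast}
|X|+|\tilde X|\le Cp\,e^{-\sigma\tau/2},\qquad X(0)-\tilde X(0)=(a,0),\quad a\ne0 .
\end{equation}

Let $\mathcal D(\tau)$ be the largest difference between corresponding coordinates of the two solutions. We measure the $\xi_i$ in the maximum norm of the eigenbasis of $L_*$, in which the flow of $L_*$ does not expand. By \eqref{eq:h} and \eqref{eq:Y}, the two values of $Y$ differ by $O(p\mathcal D)$, and so do those of $h$. Moreover,
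\[
\dot\xi_i=L_*\xi_i+f_1(Y+\xi_i)-\av{f_1(Y+\xi)}_A ,
\]
where $f_1(Z)=f(Z)-L_*Z$ has derivative $O(p)$ at distance $O(p)$ from $\eta_*$. Together with \eqref{eq:tube}, this gives $\dot{\mathcal D}\le Cp\mathcal D$. Hence $\|J-\tilde J\|\le C\mathcal D\le C|a|e^{Cp\tau}$.

The vector $(x,y)=X-\tilde X$ solves the linear equation with matrix $J$ and source $(J-\tilde J)\tilde X$. For small $p$ the source is at most $Cp|a|e^{-\sigma\tau/4}$. As in Lemma \ref{lem:lin}(ii), with $\delta=O(p)$,
\[
\tfrac{d}{d\tau}(|x|-|y|)\ge-2\delta(|x|-|y|)-Cp|a|e^{-\sigma\tau/4}.
\]
Integration gives $|x|-|y|\ge(1-Cp)|a|e^{-2\delta\tau}$. This contradicts \eqref{eq:fast} for large $\tau$.
\end{proof}

The remaining step uses the mean logarithm of the gaps between neighboring phases. This is the discrete entropy familiar from particle schemes for one-dimensional diffusion \cite{BCC}. For purely sinusoidal coupling, Watanabe and Strogatz \cite{WS} obtained incoherence from a Lyapunov function whose derivative is proportional to the squared first order parameter. The argument below gives an approximate identity of this kind for all harmonics at once.

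\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
The set $\Omega$ is a countable union of preimages of $\Omega_0$ under time maps of the flow, and preimages of null sets are null. By Lemma \ref{lem:null} we may therefore assume that all pairs are separated after some time.

Label $B$ cyclically and let $\ell_k=\theta_{k+1}-\theta_k>0$ be the gaps, so that $\sum_k\ell_k=2\pi$. By Lemma \ref{lem:lin}(ii) there is a time $\tau_0$ after which $|r_{k+1}-r_k|\le Cp\,\ell_k$ for all $k$. Subtracting the phase equations \eqref{eq:tube} of two neighbors then gives
\[
\frac{\dot\ell_k}{\ell_k}=-\Re\big(\overline{Q'(\theta_k)}\,h\big)+O(p\,\ell_k+p^2).
\]
This estimate is uniform however small the gap is. For $S=\frac1M\sum_k\ln\ell_k$ we obtain, using \eqref{eq:fields},
\[
\dot S=-\frac{p}{M^2}\sum_{j,k\in B}\Re\big[\overline{Q'(\theta_k)}\,g(\theta_j)\big]+O\Big(\frac pM+p^2\Big).
\]

Apply \eqref{eq:avg} to $\Phi(\theta,\theta')=-\Re[\overline{Q'(\theta)}\,g(\theta')]$, for which $\Phi^{\rm av}=\Gamma'$. The odd part of $\Gamma'$ cancels in the double sum. With $\rho_n=|\av{e^{in\theta}}_B|$ we have
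\[
\frac1{M^2}\sum_{j,k\in B}\Gamma'(\theta_k-\theta_j)=\sum_{n\ge1}\gamma_n\rho_n^2 ,
\]
and therefore
\[
S(T)-S(\tau_0)=p\int_{\tau_0}^T\sum_{n\ge1}\gamma_n\rho_n^2\,d\tau+O\Big(p+\frac{pT}{M}+p^2T\Big).
\]
But $S(T)\le\ln2\pi$, and $S(\tau_0)$ is finite. Dividing by $pT$ yields
\begin{equation}\label{eq:entropy}
\limsup_{T\to\infty}\frac1T\int_{\tau_0}^T\sum_{n\ge1}\gamma_n\rho_n^2\,d\tau\le C\Big(p+\frac1M\Big).
\end{equation}

Since $\mu>\mu_K$, Lemma \ref{lem:gamma} gives $\gamma_n\ge k_1\eps^{2K-3}$ for $n\le K$ and $\sum_{n>K}|\gamma_n|\le k_2\eps^{2K-1}$. It also gives $R_n\le\rho_n+k_3\eps+Cp$ for $n\le K$. The constants $k_1,k_2,k_3>0$ depend only on $\mu$ and $K$. As $\rho_n\le1$, the upper time average of $\sum_{n\le K}\rho_n^2$ is at most $(k_2/k_1)\eps^2+C(p+1/M)$. This proves \eqref{eq:main}.
\end{proof}

\subsection{Phase clusters}\label{sec:clusters}

We use the standard theorem on weak coupling \cite{AshwinSwift}. It concerns a fixed number of identical oscillators with a hyperbolic attracting cycle and a smooth coupling of strength $p$. Suppose that the averaged phase equations have a locked solution whose nontrivial eigenvalues all have negative real part. Then, for small $p$, the full equations have an exponentially orbitally stable periodic orbit within $O(p)$ of it. The expressions for the cluster eigenvalues in terms of harmonics are those of Okuda \cite{Okuda}.

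\begin{proof}[Proof of Theorem \ref{thm:clusters}]
Restrict \eqref{eq:h} to the invariant subspace on which $A$ is synchronized and $B$ consists of $n$ equal clusters. After eliminating $Y$ by \eqref{eq:Y}, this is a system of $n$ weakly coupled copies of \eqref{eq:forced}. It depends on $N$ only through $p$, and smoothly on $\eta$. By \eqref{eq:tube} and \eqref{eq:fields}, its averaged equations are
\[
\dot\theta_k=\omega+\frac pn\sum_{j=1}^n\Gamma(\theta_k-\theta_j).
\]
Equally spaced phases form a locked solution. Its nontrivial eigenvalues are $p\lambda_q$, $q=1,\dots,n-1$, where
\[
\lambda_q=\frac1n\sum_{j=1}^n\Gamma'\Big(\frac{2\pi j}n\Big)\big(1-e^{2\pi ijq/n}\big),\qquad
\Re\lambda_q=\sum_{l\equiv0}\gamma_l-\frac12\sum_{l\equiv q}\gamma_l-\frac12\sum_{l\equiv-q}\gamma_l .
\]
The last three sums run over $l\ge1$, with congruences modulo $n$. By \eqref{eq:gamma}, the smallest index $l=\min(q,n-q)\le\lfloor n/2\rfloor$ dominates for small $\eps$, and its $\gamma_l$ is positive. So $\Re\lambda_q<0$. The periodic orbit therefore exists and is stable within the subspace. By \eqref{eq:r} it lies in $\Omega_0$.

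The remaining perturbations have zero sum within $A$ or within one cluster of $B$. They leave $h$ unchanged to first order and hence decouple. Those within $A$ obey $\dot w=Df(Y)w$ and decay as in \eqref{eq:Adecay}. If $m=1$ there are no others.

If $m\ge2$, a perturbation within cluster $k$ obeys the linearization of \eqref{eq:tube} at fixed $h$. This has the form of Lemma \ref{lem:lin} with $E_{11}=-\Re(\overline{Q'(\theta_k)}\,h)+O(p^2)$. By parts (i) and (ii), its largest Floquet exponent is the mean of $E_{11}$ up to $O(p^{3/2})$. By \eqref{eq:avg} this exponent equals
\[
\frac pn\sum_{j=1}^n\Gamma'\Big(\frac{2\pi j}n\Big)+O(p^{3/2})=p\sum_{l\equiv0}\gamma_l+O(p^{3/2}).
\]
For $\mu\ne\mu_n$ the term $\gamma_n$ dominates, and it has the sign of $\mu-\mu_n$.
\end{proof}

\begin{proof}[Proof of the Corollary]
Since $\lfloor n/2\rfloor\le n-1$, the first claim follows from Theorem \ref{thm:clusters}. For the second, put $K=n-1$. Suppose that $B$ collapses into $q\le K$ clusters, which hold the fractions $w_1,\dots,w_q$ of $B$. The Fej\'er kernel $\mathcal F_K$ is nonnegative and $\mathcal F_K(0)=K+1$. As $t\to\infty$, therefore,
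\begin{equation}\label{eq:fejer}
1+2\sum_{l=1}^K\Big(1-\frac l{K+1}\Big)R_l^2
=\frac1{M^2}\sum_{j,k\in B}\mathcal F_K(\arg W_j-\arg W_k)\ge(K+1)\sum_{i=1}^q w_i^2-o(1).
\end{equation}
Since $\sum_iw_i^2\ge1/K$, we get $\sum_{l\le K}R_l^2\ge1/(2K)-o(1)$. This is incompatible with \eqref{eq:main} once the right side of \eqref{eq:main} is below $1/(2K)$.
\end{proof}

Two further consequences hold for almost every solution in $\Omega$. Let $\delta_K$ denote the right side of \eqref{eq:main}. First, if $B$ collapses into two clusters, then $R_1\ge|w_1-w_2|-o(1)$, and so $(w_1-w_2)^2\le\delta_1$. The model thus enforces approximate phase balance, which accompanied the simple periodic average in the experiments \cite{Source}. Second, \eqref{eq:fejer} is valid for any $q$. No cluster can therefore hold more than the fraction $[(1+2\delta_K)/(K+1)]^{1/2}$ of $B$. For $\mu>1$ this fraction can be made arbitrarily small.

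\section{Summary and Conclusions}

We have proved that the coupling which conserves the mean oscillation is sufficient to sustain different dynamical states permanently in an ensemble of identical oscillators. The estimates are uniform in the ensemble size. The uniform oscillation is unstable, and each of its neighborhoods contains a set of positive measure that leads to the coexistence described in Theorem \ref{thm:main}. Table \ref{tab} lists the patterns.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|l}
$\mu=\nu/c$ & Repulsive harmonics & Region coexisting with the synchronized one\\\hline
$(\frac12,\frac23)$ & $1$ & stable balanced 2-phase cluster\\[2pt]
$(\frac23,\frac34)$ & $1,2$ & stable 3-phase cluster, almost never fewer clusters\\[2pt]
$(\frac{n-1}n,\frac n{n+1})$ & $1,\dots,n-1$ & stable $n$-phase cluster, almost never fewer clusters\\[2pt]
$(1,\infty)$ & $1,\dots,K$ for any given $K$ & desynchronized region (chimera)
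\end{tabular}
\caption{Coexistence patterns of \eqref{eq:model} at large shear, just beyond the instability of the uniform oscillation.}
\label{tab}
\end{table}

In this regime the conservation law acts in two ways. It raises the amplitude of the majority and thereby stabilizes it. It also makes the majority respond to every harmonic of the minority, and this response is repulsive precisely when $(n+1)\mu>n$. For $\mu>1$ the incoherent group has the lower amplitude, as in the type I chimeras that were only transient in the simulations of \cite{SK15} at small shear. The orbits of Theorem \ref{thm:clusters} that are stable are hyperbolic. At fixed $N$ they therefore persist under sufficiently weak diffusive coupling on a lattice, where the groups may be arranged as spatial domains.

The results have definite limits. They concern the model \eqref{eq:model}, require large shear and a small minority fraction, and give no numerical values for $c_0$ and $p_0$. Incoherence is controlled in the time average and for finitely many harmonics at a time, so many very small clusters are not excluded. We do not prove chaos, and we do not treat the type II chimeras that \cite{SK15} associates with the experiments. Our 2-phase cluster rotates about the origin with its own frequency, like the one that coexists with a synchronized region in \cite{Source}. Its frequency, however, is not half that of the mean.

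The thresholds suggest an experimental test. In a strongly nonisochronous medium with a controlled mean oscillation, the least number of phase domains in the minority should rise in steps as the mean frequency approaches the natural frequency from below. Above the natural frequency the minority should desynchronize.

\end{document}
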